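# A sharp quantitative profile decomposition for Borel measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mariş proved that every bounded sequence of Borel measures on a metric space has a subsequence that splits into separated concentrating pieces, necks of small mass and a vanishing remainder. We prove a quantitative form of this theorem for a single measure and find the best constant. Among any $N$ separated ranges of radii, there is one in which a probability measure splits with error at most $1/(\lfloor N/2\rfloor+1)$. This is optimal for every $N$, already on the line. We also prove sharp bounds when the necks and the remainder have different tolerances. We deduce a stronger form of Mariş's theorem, a necessary and sufficient condition for it to hold without a subsequence, and a scale-invariant version with optimal constants.

## 1. Introduction

Balls are open, and $B(S,r)=\bigcup_{x\in S}B(x,r)$. Measures are positive Borel measures on arbitrary metric spaces, normalized to have **total mass at most 1**. Write
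$$q(\mu,t)=\sup_x\mu(B(x,t)).$$
A sequence $(\mu_n)$ *vanishes* if $q(\mu_n,t)\to0$ for every $t$. It *concentrates around* $(y_n)$ if $\sup_n\mu_n(B(y_n,t)^c)\to0$ as $t\to\infty$.

### 1.1 Previous results

Mariş [M, Theorem 1.5] refined Lions's concentration-compactness lemma [L] as follows. Let $\varphi$ be increasing, with $\varphi(s)\le s/2$ and $\varphi(s)\to\infty$. Every non-vanishing sequence has a subsequence for which there are finitely or countably many disjoint balls $B(y_n^i,\rho_n^i)$, with $\rho_n^i\to\infty$, such that:

- the restriction of $\mu_n$ to the $i$-th ball concentrates around $y_n^i$, and its mass tends to some $m_i>0$;
- the neck $B(y_n^i,\rho_n^i)\setminus B(y_n^i,\varphi(\rho_n^i))$ has mass at most $2^{-n-i}$;
- the remainder vanishes, and the limiting concentration outside the first $\ell$ balls tends to $0$ as $\ell\to\infty$.

The bound $2^{-n-i}$ comes from relabelling the subsequence. The theorem does not relate the errors to the radii, and it says nothing about an individual measure.

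On $\mathbb R^d$, related decompositions are due to Mukherjee and Varadhan [MV], who obtain a compactification, and to Monteil and Pegon [MP, Theorem 3.2]. Lions's lemma on varying spaces appears in [ANP, Lemma 2.1]. Nešetřil and Ossona de Mendez [NO] decompose locally convergent sequences of finite structures without further extraction. Miyamoto [Mi] proves existence and uniqueness of an analogous decomposition for Gromov's pyramids.

All these results are qualitative. To my knowledge, the optimal relation between the errors and the radii had not been determined, even on $\mathbb R$.

### 1.2 The main theorem

A *window* is a pair $(r,R)$ with $0<2r\le R$. A *chain* is a finite sequence of windows $(r_j,R_j)$ with $r_{j+1}\ge7R_j$. The ratios $R_j/r_j$ may be arbitrarily large.

**Definition.** An *$(\varepsilon,\delta)$-decomposition* of $\mu$ in $(r,R)$ consists of a finite, possibly empty, set $S$ of centres and a Borel partition $X=C\sqcup E\sqcup V$, with $C=B(S,r)$, such that:

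- **(D1)** distinct centres are at distance at least $2R$;
- **(D2)** $E$ contains $B(S,R)\setminus C$, and $\mu(E)\le\delta$;
- **(D3)** every ball of radius $R$ that meets $V$ has mass at most $\varepsilon$.

The balls $B(x,r)$, $x\in S$, are the *cores*. A ball either meets $V$ or lies in $C\cup E$, so
$$q(\mu|_{X\setminus C},R)\le\max(\varepsilon,\delta).\tag{1}$$

Call a window *bad* if it admits no $(\varepsilon,\delta)$-decomposition. Let $\mathcal N(\varepsilon,\delta)$ be the supremum, over all spaces, measures and chains, of the number of bad windows in the chain.

**Theorem 1.** *Let $0<\varepsilon,\delta<1$.*

*(a) If $\delta\le\varepsilon$, then*
$$\mathcal N(\varepsilon,\delta)=\max_{k\in\mathbb N,\ 1\le k<1/\varepsilon}\left(2k-2+\left\lceil\frac{1-k\varepsilon}{\delta}\right\rceil\right).$$
*In particular, $\mathcal N(\varepsilon,\varepsilon)=2\lceil1/\varepsilon\rceil-3$.*

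*(b) If $\varepsilon\le\delta$, then*
$$\mathcal N(\varepsilon,\delta)\le\frac1\delta\left(2+\frac12\log_2\frac\delta\varepsilon\right)-1.$$
*Conversely, if $m\ge2$ is even, $a\ge0$ is an integer, $\delta<1/m$ and $\varepsilon<2^{-a}/m$, then*
$$\mathcal N(\varepsilon,\delta)\ge m(2+a/2)-1.$$

*The upper bounds hold even if decompositions are required to have fewer than $1/\varepsilon$ centres. The lower bounds are realized on $\mathbb R$.*

Since $\mathcal N$ is an integer, (b) determines it exactly when $(\varepsilon,\delta)$ is slightly below $(2^{-a}/m,1/m)$. For general $\varepsilon\le\delta<1/2$, take the largest even $m<1/\delta$ and $a=\lfloor\log_2(\delta/\varepsilon)\rfloor$. This gives $\mathcal N\asymp\delta^{-1}\log(2\delta/\varepsilon)$, and
$$\mathcal N(\varepsilon,\delta)\sim\frac1{2\delta}\log_2\frac\delta\varepsilon\qquad(\delta\to0,\ \delta/\varepsilon\to\infty).$$

**Corollary 2.** *Given $\mu$ and a chain of $N$ windows, put*
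$$\eta=\frac1{\lfloor N/2\rfloor+1}.$$
*Some window $(r,R)$ of the chain admits an $(\eta,\eta)$-decomposition with at most $N/2$ centres. In particular, the balls $B(x,R)$, $x\in S$, are disjoint, and*
$$\sum_{x\in S}\mu\big(B(x,R)\setminus B(x,r)\big)\le\eta,\qquad q(\mu|_{X\setminus B(S,R)},R)\le\eta.\tag{2}$$
*For every chain, $\eta$ is the best possible constant, even for the weaker conclusion (2).*

Let $D(\mu;r,R)$ be the infimum of those $\eta$ for which an $(\eta,\eta)$-decomposition exists in $(r,R)$. Keeping $S$ and $V$ fixed shows that $D$ does not increase when the interval $[r,R]$ shrinks.

The next corollary gives the optimal rate for $\varphi(s)=s^\theta$. The case $\theta=1/3$ is the one used in the application mentioned in [M].

**Corollary 3.** *For $0<\theta<1$, as $T\to\infty$,*
$$\sup_\mu\ \inf_{\log T\le R\le T}D(\mu;R^\theta,R)=(2+o(1))\frac{\log(1/\theta)}{\log\log T}.$$
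*This holds whether the supremum is over measures on all metric spaces or only on $\mathbb R$.*

### 1.3 Sequences

Let $\mu_n$ be measures on spaces $(X_n,d_n)$. A *profile decomposition* consists of an empty, finite or infinite list of masses $m_1\ge m_2\ge\dots>0$, together with points $y_n^i$ and Borel sets $C_n^i$, disjoint for each $n$, such that:

- **(P1)** $\mu_n(C_n^i)\to m_i$, and $\mu_n|_{C_n^i}$ concentrates around $y_n^i$;
- **(P2)** $d_n(y_n^i,y_n^j)\to\infty$ for $i\ne j$;
- **(P3)** $\alpha_\ell\to0$ as $\ell\to\infty$, where
$$\alpha_\ell=\lim_{t\to\infty}\limsup_n q\big(\mu_n|_{X_n\setminus\bigcup_{i\le\ell}C_n^i},t\big).$$

Beyond the end of a finite list we put $m_i=0$ and $C_n^i=\emptyset$. After reordering, the balls in Mariş's theorem form a profile decomposition of his subsequence.

Put $q_k(\mu,t)=\sup_{|F|\le k}\mu(B(F,t))$. Call $(\mu_n)$ *regular* if, for every $k\ge0$,
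$$\lim_{t\to\infty}\liminf_n q_k(\mu_n,t)=\lim_{t\to\infty}\limsup_n q_k(\mu_n,t)=:Q_k.$$
Every sequence has a regular subsequence: make $q_k(\mu_n,t)$ converge for all integers $k,t$ by a diagonal argument.

**Theorem 4.** *(a) The whole sequence $(\mu_n)$ has a profile decomposition if and only if it is regular. The masses are necessarily $m_k=Q_k-Q_{k-1}$.*

*(b) If the sequence is regular, there is $T_n\to\infty$ with the following property. Take any $(\eta_n,\eta_n)$-decompositions of $\mu_n$ in windows $(r_n,R_n)$, with*
$$\eta_n\to0,\qquad r_n\to\infty,\qquad r_n\le T_n,\qquad |S_n|\le T_n.$$
*List their cores $C_n^1,C_n^2,\dots$ by decreasing mass, followed by empty sets. Then there are points $y_n^i$, lying in $C_n^i$ when that set is nonempty, such that*
$$\sum_i|\mu_n(C_n^i)-m_i|\to0,\qquad \lim_{t\to\infty}\sup_n\sum_i\mu_n\big(C_n^i\setminus B(y_n^i,t)\big)=0,\tag{3}$$
*and $\alpha_\ell=m_{\ell+1}\le1/(\ell+1)$ for every $\ell\ge0$.*

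Corollary 2 supplies such decompositions, with $\eta_n\le2/N_n$, from any chains of $N_n\to\infty$ windows that lie below $T_n$ and whose smallest radii tend to infinity. In Section 4 we recover Mariş's theorem from this, with one common radius for all the balls.

### 1.4 All scales at once

Mariş's theorem describes a sequence only at unit scale. Following Gérard [G], call a sequence $\lambda=(\lambda_n)$ of positive numbers a *scale*. Two scales are *orthogonal* if $|\log(\lambda_n/\lambda_n')|\to\infty$. Put
$$\sigma(\lambda)=\lim_{K\to\infty}\limsup_n D(\mu_n;\lambda_n/K,K\lambda_n).$$
If $\sigma(\lambda)=0$, then $D(\mu_n;\lambda_n/K_n,K_n\lambda_n)\to0$ for some $K_n\to\infty$. At such a scale the sequence consists only of cores that shrink to points and move apart, together with a vanishing part.

**Theorem 5.** *Every sequence has a subsequence along which there is an empty, finite or infinite list of pairwise orthogonal scales $\lambda^1,\lambda^2,\dots$ with these properties.*

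*(a) Each rescaled sequence $(X_n,d_n/\lambda_n^i,\mu_n)$ has a profile decomposition.*

*(b) If $\lambda$ is orthogonal to every listed $\lambda^i$ with $i\le s$, then*
$$\sigma(\lambda)\le\frac1{\lfloor(s+3)/2\rfloor}.$$
*In particular, $\sigma(\lambda)=0$ if $\lambda$ is orthogonal to the whole list.*

*The bound in (b) is optimal for every $s$, already on $\mathbb R$.*

### 1.5 Sources of the method

Maximal separated families of heavy balls are a standard tool; see [GPW, Lemma 6.9] and the density nets of [CDG]. Finding a good scale through a bounded entropy-like quantity is modelled on regularity lemmas [T]. Charging a merger to its lighter part is the familiar union-by-size argument. The choice of concentration points in Section 4 follows [L]. The proofs of the results stated above are self-contained.

## 2. The upper bounds in Theorem 1

Fix $\mu$, $\varepsilon$ and a chain $(r_j,R_j)_{j\le N}$. Note that $R_{j+1}\ge14R_j$. We refer to $j$ as time. The construction does not depend on $\delta$.

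### Step 1: seeds

Set $P_0=\emptyset$. Obtain $P_j$ from $P_{j-1}$ by adding points one at a time for as long as possible. A point $z$ may be added if $\mu(B(z,R_j))>\varepsilon$ and $z$ is at distance at least $3R_j$ from every point already present. We call $z$ a *seed born at time $j$*, and $B(z,R_j)$ its *seed ball*.

All seed balls are pairwise disjoint. Hence the process stops, and $k:=|P_N|<1/\varepsilon$. If $k=0$, then $S=\emptyset$ and $V=X$ work in every window. So assume $k\ge1$.

Put $U_0=\emptyset$ and
$$U_j=B(P_j,4R_j),\qquad A_j=U_j\setminus U_{j-1},\qquad a_j=\mu(A_j).$$
The sets $U_j$ increase, so the $A_j$ are disjoint. We record two facts.

- **(i)** Every ball of radius $R_j$ and mass greater than $\varepsilon$ lies in $U_j$. Indeed, by maximality its centre is at distance less than $3R_j$ from $P_j$.
- **(ii)** The ball of a seed born at time $j$ lies in $A_j$. For $j>1$ it misses $U_{j-1}$ because $R_j+4R_{j-1}\le3R_j$.

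Order the seeds, and assign each $y\in A_j$ to the first $p\in P_j$ with $d(y,p)<4R_j$. Let the *weight* $w(p)$ be the mass of the Borel set of all points assigned to $p$. Increase one weight if necessary so that $\sum_pw(p)=1$.

### Step 2: mergers

We maintain a partition of $P_N$ into classes, each with a leader. Initially all classes are singletons. The weight of a class is the sum of the weights of its seeds.

At time $j$, consider the leaders that belong to $P_j$. Select one whose class has maximal weight. Its class absorbs, one by one, the classes of all other leaders under consideration at distance less than $2R_j$ from it, and it remains the leader. Remove it and the absorbed leaders from consideration. Repeat until no leader is under consideration.

Let $S_j\subset P_j$ be the set of selected leaders, and let $b_j$ be the total weight absorbed at time $j$. By construction:

- distinct points of $S_j$ are at distance at least $2R_j$;
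- an absorbed class is never heavier than the class absorbing it;
- after time $j$, each $p\in P_j$ has its leader in $S_j$, at distance at most $2(R_1+\dots+R_j)<3R_j$.

### Step 3: the decompositions

Put
$$C_j=B(S_j,r_j),\qquad E_j=U_j\setminus C_j,\qquad V_j=X\setminus U_j.$$
Condition (D1) holds, $E_j$ contains $B(S_j,R_j)\setminus C_j$, and (D3) follows from (i). We claim that
$$\mu(E_j)\le a_j+b_j.\tag{4}$$

Let $y\in U_{j-1}$. It is assigned to a seed $p\in P_{j-1}$ with $d(y,p)<4R_{j-1}$. Its distance from the leader of $p$ after time $j-1$ is therefore less than $7R_{j-1}\le r_j$. Unless the class of $p$ is absorbed at time $j$, this leader belongs to $S_j$, and then $y\in C_j$. Hence $\mu(E_j\cap U_{j-1})\le b_j$, which proves (4).

It remains to count the times with $a_j+b_j>\delta$.

### Step 4: the count for (a)

A seed is born at no more than $k$ times, and a merger occurs at no more than $k-1$ times. Suppose there are $n$ other times with $a_j+b_j>\delta$. At each of them $b_j=0$, so $a_j>\delta$. By (ii), these sets $A_j$ miss all the seed balls. Thus $n\delta+k\varepsilon<1$. The total count is at most
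$$k+(k-1)+\left(\left\lceil\frac{1-k\varepsilon}\delta\right\rceil-1\right),$$
as required.

### Step 5: the count for (b)

Define
$$g(u)=\frac u2\log_2\frac{4\delta}u,\qquad g(0)=0,\qquad \psi(u)=g(\min(u,\delta)).$$
The function $g$ is concave and increases on $[0,\delta]$, and $g(\delta)=g(2\delta)=\delta$. Therefore $\psi$ is concave, nondecreasing and subadditive. Also $\psi\le g$ on $[0,2\delta]$, and $\psi(u)\ge\min(u,\delta)$.

For $0\le u\le v$ we have
$$\psi(u)+\psi(v)-\psi(u+v)\ge\min(u,\delta).\tag{5}$$
This is trivial if $u=0$. If $v\ge\delta$, the left side equals $\psi(u)$. If $0<u\le v<\delta$, it is at least
$$g(u)+g(v)-g(u+v)=\frac{u+v}2\,H\!\left(\frac u{u+v}\right)\ge u.$$
Here $H$ is the binary entropy, which by concavity satisfies $H(x)\ge2x$ on $[0,1/2]$.

Let $\Psi$ be the sum of $\psi(\text{weight})$ over all classes. By (5), $\Psi$ drops by at least $\min(b_j,\delta)$ at time $j$. Its final value is at least $\psi(1)=\delta$. Since $1/k>\varepsilon$ and $\psi(u)/u$ is nonincreasing, its initial value is at most
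$$k\psi(1/k)\le\frac{\psi(\varepsilon)}\varepsilon=1+\frac12\log_2\frac\delta\varepsilon.$$
Using $\sum_j a_j\le1$, we obtain
$$\sum_j\big(a_j+\min(b_j,\delta)\big)\le2+\frac12\log_2\frac\delta\varepsilon-\delta.$$
Each time with $a_j+b_j>\delta$ contributes at least $\delta$ to the left side. This proves the upper bound in (b). ∎

## 3. The lower bounds and the corollaries

### A construction on the line

Fix $K>4$ and a chain with $R_j\ge Kr_j$. A *group* is a compact subset of $\mathbb R$ carrying a measure, considered up to translation. We may start with some one-point groups. At time $j$ we perform one or more of the following operations, on distinct groups.

- **Create** an interval of length $R_j/2$ carrying a uniform measure of mass $u$. The *loss* is $(1-4/K)u$.
- **Merge** two earlier groups, of masses $u$ and $v$, by placing one to the right of the other with a gap of $R_j/2$. The *loss* is $\min(u,v)$.

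By induction, every group present after time $j$ has diameter less than $R_j$, since $R_j/2+2R_{j-1}<R_j$. Each schedule below ends with a single group, whose measure is $\mu$.

**Lemma 6.** *Suppose every group formed at time $j$ has mass greater than $\varepsilon$, and the total loss at time $j$ exceeds $\delta$. Then $(r_j,R_j)$ is bad.*

*Proof.* Suppose a decomposition exists, and let $G$ be a group formed at time $j$. For each $y\in G$ we have $G\subset B(y,R_j)$. So $G\cap V=\emptyset$ by (D3).

The group $G$ meets at most one core, since otherwise two centres would be at distance less than $R_j+2r_j\le2R_j$. A core is an open interval of length $2r_j\le2R_j/K$. It covers at most a fraction $4/K$ of a created group, and it misses one of the two parts of a merged group.

Thus $\mu(G\cap E)$ is at least the loss of $G$. The groups formed at time $j$ are disjoint, so $\mu(E)>\delta$, a contradiction. ∎

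**Lower bound in Theorem 1(a).** Fix $1\le k<1/\varepsilon$, and put $n=\lceil(1-k\varepsilon)/\delta\rceil-1$. Then $k\varepsilon+n\delta<1$. Choose $\varepsilon'>\varepsilon$ and $\delta'>\delta$ with $k\varepsilon'+n\delta'\le1$.

Start with $n$ atoms of mass $\delta'$, and perform one operation at each time:

1. Create $k$ groups of mass $\varepsilon'$.
2. Merge these into one group.
3. Merge each atom into that group.

Every group formed has mass greater than $\varepsilon$. Since $\varepsilon'>\delta$, every loss exceeds $\delta$ when $K$ is large. This gives $2k-1+n$ bad windows.

**Lower bound in Theorem 1(b).** Use the following schedule.

1. At each of $m$ times, create $2^a$ groups of mass $2^{-a}/m$.
2. For $h=0,\dots,a-1$ in turn, pair the $m2^{a-h}$ groups of mass $2^{h-a}/m$. Merge the pairs over $m/2$ times, with $2^{a-h}$ mergers at each time.
3. Merge the remaining $m$ groups into one, with one merger at each of $m-1$ times.

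All groups have mass greater than $\varepsilon$. The total loss at each time is at least $(1-4/K)/m$, which exceeds $\delta$ for large $K$. There are $m+am/2+m-1$ times. This completes the proof of Theorem 1. ∎

For $a=0$, the last schedule works for every integer $m\ge1$. It gives a probability measure on $\mathbb R$, depending only on $R_1,\dots,R_{2m-1}$, such that
$$D(\mu;r_j,R_j)\ge\frac{1-4/K}m\qquad(1\le j\le2m-1).\tag{6}$$

### Proof of Corollary 2

Put $m=\lfloor N/2\rfloor+1$. If $m=1$, take $S=\emptyset$ and $V=X$. Otherwise $2m-3<N$, so Theorem 1(a) gives a $(1/m,1/m)$-decomposition with at most $m-1$ centres. Then (2) follows from (D2) and (1).

For optimality, note that $N\le2m-1$, and extend the chain to $2m-1$ windows if necessary. Formula (6) proves optimality on $\mathbb R$ when arbitrarily wide windows are allowed.

For an arbitrary given chain, run the same schedule in an abstract finite space. A created group now consists of $L$ equally weighted points at mutual distance $R_j/2$. In a merger, all distances between the two parts are set equal to $R_j/2$. This defines an ultrametric.

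The group $G$ formed at time $j$ is at distance greater than $R_j$ from its complement. If the balls $B(x,R_j)$, $x\in S$, are disjoint, then $G$ contains at most one centre. If it contains none, the second quantity in (2) is at least $1/m$. If it contains one, the first is at least $(1-1/L)/m$. Let $L\to\infty$. ∎

**Remark.** Letting each ball use its own window, in the spirit of [M], gains at most a factor of 2. Suppose $R_j\ge4r_j$, and put mass $1/(N+1)$ at each of the points $0,R_1/2,\dots,R_N/2$ of $\mathbb R$. The atom at $0$ lies in the remainder, in a neck, or in a core of some radius $r_j$. In the last case, the atom at $R_j/2$ lies in the corresponding neck. So the error is at least $1/(N+1)$.

### Proof of Corollary 3

For fixed $c>0$, define $\rho_0=\log T$ and $\rho_{j+1}=(c\rho_j)^{1/\theta}$. With $\gamma=(\log c)/(1-\theta)$,
$$\log\rho_j+\gamma=\theta^{-j}(\log\rho_0+\gamma).$$
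So the number of terms $\rho_j\le T$ is
$$N=(1+o(1))\frac{\log\log T}{\log(1/\theta)}.$$

For $c=7$ and large $T$, the windows $(\rho_j^\theta,\rho_j)$ form a chain. Corollary 2 gives the upper bound.

For $c=1/K$ and large $T$, the windows $(\rho_j/K,\rho_j)$ form a chain. If $\rho_j\le R\le\rho_{j+1}$, then $[R^\theta,R]\supset[\rho_j/K,\rho_j]$. By (6) and the monotonicity of $D$, some measure on $\mathbb R$ satisfies
$$D(\mu;R^\theta,R)\ge\frac{1-4/K}{\lfloor N/2\rfloor+1}\qquad\text{for all }R\in[\log T,T].$$
Since $K$ is arbitrary, the lower bound follows. ∎

## 4. Proof of Theorem 4

### Necessity in (a)

Suppose a profile decomposition exists. Using balls centred at the points $y_n^i$, conditions (P1) and (P2) give
$$\lim_{t\to\infty}\liminf_nq_k(\mu_n,t)\ge m_1+\dots+m_k.$$

Now fix $s,t,\ell$. For large $n$, a ball of radius $t$ meets at most one of the balls $B(y_n^i,s)$ with $i\le\ell$. Hence
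$$\limsup_nq_k(\mu_n,t)\le\sum_{i\le k}m_i+\sum_{i\le\ell}\sup_n\mu_n\big(C_n^i\setminus B(y_n^i,s)\big)+k\alpha_\ell.$$
Let $s\to\infty$ and then $\ell\to\infty$. It follows that the sequence is regular, with $Q_k=m_1+\dots+m_k$.

### Part (b)

For each integer $T$ we have $\limsup_nq_k(\mu_n,T)\le Q_k$. We can therefore choose integers $T_n\to\infty$ so slowly that
$$q_k(\mu_n,T_n)\le Q_k+1/T_n\qquad(k\le T_n).$$
Take decompositions as in the statement, and put
$$c_n^i=\mu_n(C_n^i),\qquad c_n^i(t)=q(\mu_n|_{C_n^i},t),\qquad m_k=Q_k-Q_{k-1}.$$

**Masses.** Since $r_n\le T_n$, $|S_n|\le T_n$ and $Q_k$ is nondecreasing,
$$\sum_{i\le k}c_n^i\le Q_k+1/T_n\qquad\text{for every }k.\tag{7}$$
By (D1) and (1), we also have:

$(*)$ A ball of radius $t\le r_n$ meets at most one core, and its part outside the cores has mass at most $\eta_n$.

For fixed $t$ and large $n$, this gives $q_k(\mu_n,t)\le\sum_{i\le k}c_n^i+k\eta_n$. Together with regularity and (7), it yields $\sum_{i\le k}c_n^i\to Q_k$. Hence $c_n^i\to m_i$ for every $i$. In particular, $(m_i)$ is nonincreasing and $m_i\le1/i$.

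Inequality (7) also gives $\limsup_n\sum_ic_n^i\le\sum_im_i$. With termwise convergence, this proves the first assertion of (3).

**Concentration.** Suppose $m_k>m_{k+1}$, and consider $k$ balls of radius $t\le r_n$. By $(*)$, either they meet the first $k$ cores, one ball for each core, or they miss one of those cores. Therefore
$$q_k(\mu_n,t)\le k\eta_n+\max\Big\{\sum_{i\le k}c_n^i(t),\ \sum_{i<k}c_n^i+c_n^{k+1}\Big\}.$$
The second entry of the maximum tends to $Q_k-m_k+m_{k+1}<Q_k$. Regularity thus forces
$$\lim_{t\to\infty}\liminf_n\sum_{i\le k}c_n^i(t)\ge Q_k.$$
Since $c_n^i(t)\le c_n^i$, we obtain, for $i\le k$,
$$\lim_{t\to\infty}\limsup_n\big(c_n^i-c_n^i(t)\big)=0.\tag{8}$$
If $m_i>0$, there is $k\ge i$ with $m_k>m_{k+1}$, because $m_k\to0$. If $m_i=0$, then (8) is trivial. So (8) holds for every $i$.

Suppose $m_i>0$. By (8), there is $t_0$ such that, for large $n$, some ball of radius $t_0$ carries more than half the mass of $C_n^i$. Choose $y_n^i$ in the intersection of this ball with $C_n^i$.

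Every ball of radius $t\ge t_0$ that carries more than half the mass of $C_n^i$ meets the chosen ball. It therefore lies in $B(y_n^i,2t_0+2t)$. Hence
$$\mu_n\big(C_n^i\setminus B(y_n^i,2t_0+2t)\big)\le c_n^i-c_n^i(t).$$
In all remaining cases choose $y_n^i$ arbitrarily, in $C_n^i$ if that set is nonempty.

By (8), $\lim_t\limsup_n\mu_n(C_n^i\setminus B(y_n^i,t))=0$ for each $i$. The $\ell^1$ convergence of the masses gives the same statement for the sum over $i$. For fixed $n$ that sum is zero once $t\ge2r_n$, so $\limsup_n$ may be replaced by $\sup_n$. This proves (3).

**Remainders.** By $(*)$, for $t\le r_n$,
$$c_n^{\ell+1}(t)\le q\big(\mu_n|_{X_n\setminus\bigcup_{i\le\ell}C_n^i},t\big)\le c_n^{\ell+1}+\eta_n.$$
Together with (8), this gives $\alpha_\ell=m_{\ell+1}$.

### Sufficiency in (a)

For each $N$, fix a chain of $N$ windows with $r_1\ge N$. Choose $N_n\to\infty$ so slowly that the $N_n$-th chain lies below $T_n$ for all large $n$. Apply Corollary 2 and part (b), and keep the cores with $m_i>0$. They satisfy (P1) and (P3). They satisfy (P2) because distinct cores are at distance at least $2R_n-2r_n\ge2r_n$. ∎

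### Recovering Mariş's theorem

Given a non-vanishing sequence, pass to a regular subsequence with $Q_1>0$. Given $\varphi$, choose the chains above so that $\varphi(R_j/2)\ge2r_j$. Put $\rho_n=R_n/2$, and let $x_n^i$ be the centre of $C_n^i$. Then
$$C_n^i\subset B(y_n^i,\varphi(\rho_n))\subset B(y_n^i,\rho_n)\subset B(x_n^i,R_n).$$
The balls $B(y_n^i,\rho_n)$ are therefore disjoint, and their parts outside the cores have total mass at most $\eta_n$. So the conclusions of Theorem 4(b) hold for these balls, and their $\varphi$-necks have total mass at most $\eta_n$.

To obtain the exact form stated in [M], keep the first $k$ balls if exactly $k<\infty$ masses are positive, and the first $n$ balls otherwise. Pass to a subsequence along which these balls exist, $\rho_n$ increases, and $\eta_n\le2^{-n-i}$ for every retained $i$. By $(*)$, the concentration function of the remainder at a fixed radius is eventually at most $\eta_n+c_n^{k+1}$ in the first case and $\eta_n+1/(n+1)$ in the second. So the remainder vanishes.

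## 5. Proof of Theorem 5

Let $m\ge2$, and let $I\subset\mathbb N$ be infinite. Call a scale $\lambda$ *$m$-active along $I$* if, for some $K\ge2$,
$$D(\mu_n;\lambda_n/K,K\lambda_n)>1/m\qquad\text{for all }n\in I.$$
Suppose finitely many scales are $m$-active and pairwise orthogonal along $I$. For large $n\in I$, their windows, once sorted, form a chain of windows that are bad for $\varepsilon=\delta=1/m$. By Theorem 1(a), there are at most $2m-3$ such scales.

Start with $I=\mathbb N$ and an empty list, and proceed in stages $m=2,3,\dots$. At stage $m$, look for an infinite $I'\subset I$ and a scale that, along $I'$, is $m$-active and orthogonal to every listed scale. If there is one, append it to the list. Then replace $I$ by an infinite subset of $I'$ along which the corresponding rescaled sequence is regular. Repeat for as long as possible.

All previously listed scales remain $m$-active. So stage $m$ ends, with at most $2m-3$ scales in the list and an infinite set $I_m$. Choose a diagonal subsequence that is eventually contained in every $I_m$. Part (a) follows from Theorem 4.

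Part (b) is trivial for $s=0$. For $s\ge1$, put $m=\lfloor(s+3)/2\rfloor$, so that $2m-3\le s$. A scale $\lambda$ as in (b) is orthogonal to everything listed by the end of stage $m$. If $\sigma(\lambda)>1/m$, then $\lambda$ is $m$-active along an infinite subset of $I_m$. This contradicts the fact that stage $m$ ended.

For optimality, fix $s\ge0$ and again put $m=\lfloor(s+3)/2\rfloor$, so that $2m-1>s$. For large $n$, let $\mu_n$ be the measure in (6) with $R_j=n^j$. Take any subsequence and any list of at most $s$ scales.

Each $\lambda_n^i$ is within a factor less than $\sqrt n$ of at most one of $n,n^2,\dots,n^{2m-1}$. We can therefore choose $\lambda_n=n^{j(n)}$, with $1\le j(n)\le2m-1$, orthogonal to all the listed scales. For each $K>4$ and $n\ge7K$, (6) gives
$$D(\mu_n;\lambda_n/K,K\lambda_n)\ge\frac{1-4/K}m.$$
Hence $\sigma(\lambda)\ge1/m$. ∎
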